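\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\deta}{\operatorname{det}_\alpha}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Nonnegativity of $\alpha$-permanents]
{A short solution to a problem on $\alpha$-permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shirai and Takahashi asked for which real $\alpha$ the $\alpha$-determinant
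is nonnegative on positive semidefinite matrices. Br\"and\'en found the answer
by appealing to a theorem of Scott and Sokal on completely monotone functions,
which rests on Gindikin's theorem. This note gives a short self-contained
proof, for real and for complex matrices at once. It uses only two moments of
a Gaussian matrix and the multinomial theorem.
\end{abstract}

\maketitle

\section{The problem of Shirai and Takahashi}

Let $A=(a_{ij})_{i,j=1}^n$ be a matrix, and write $c(\sigma)$ for the number
of cycles of a permutation $\sigma\in\sym_n$. Weighting permutations by their
cycles, as Vere-Jones did in \cite{VJ}, gives the $\alpha$-\emph{permanent}
and the $\alpha$-\emph{determinant}
$$
\per_\alpha(A)=\sum_{\sigma\in\sym_n}\alpha^{c(\sigma)}\prod_{i=1}^n a_{i\sigma(i)},
\qquad
\deta(A)=\sum_{\sigma\in\sym_n}\alpha^{n-c(\sigma)}\prod_{i=1}^n a_{i\sigma(i)}.
$$
Thus $\deta(A)=\alpha^n\per_{1/\alpha}(A)$ when $\alpha\neq0$. The following
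question comes from the theory of point processes.

\begin{problem}[Shirai and Takahashi, \cite{ST,Sh}]
For $\FF=\RR$ and $\FF=\CC$, find the set $D_\FF$ of all $\alpha\in\RR$ such
that $\deta(A)\geq0$ for every hermitian positive semidefinite matrix $A$, of
any size, with entries in $\FF$.
\end{problem}

It was conjectured in \cite{ST,Sh} that $[0,2]\subseteq D_\RR$ and
$[0,1]\subseteq D_\CC$. Br\"and\'en showed that both sets are countable.

\begin{theorem}[Br\"and\'en, \cite{Br}]\label{main}
With $k$ running over the positive integers,
\begin{align*}
D_\RR&=\{-1/k : k\geq1\}\cup\{0\}\cup\{2/k : k\geq1\} \mbox{ and}\\
D_\CC&=\{-1/k : k\geq1\}\cup\{0\}\cup\{1/k : k\geq1\}.
\end{align*}
\end{theorem}

Shirai \cite{Sh} had shown that the listed values belong to $D_\FF$ and that
no other negative value does. The difficulty is to exclude the remaining
positive values. In \cite{Br} this is reduced, by an extension of MacMahon's
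Master Theorem, to Scott and Sokal's description \cite{ScSo} of the completely
monotone powers of the determinant. Their proof passes through the
multivariate Bernstein--Hausdorff--Widder theorem, which produces a positive
measure, and Gindikin's theorem \cite{Gi} on Riesz distributions, which
forbids that measure. Elementary proofs of Gindikin's theorem
\cite{Shan,CL,So} shorten the last link of this chain but leave the others in
place.

We prove all of Theorem \ref{main} without any of these results. A moment of
a Wishart matrix, continued to a fractional number of degrees of freedom,
becomes negative, and we write it directly as a limit of positive combinations
of $1/\alpha$-permanents of Gram matrices.

The idea of finding a negative moment among the principal minors is taken from
Shanbhag's proof of Gindikin's theorem \cite{Shan,CL}; see also Le Jan
\cite{LJ} for a recent argument of this kind concerning the kernel
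$\det(X+Y)^{-\beta}$. The use of Bernstein polynomials is borrowed from the
Hausdorff moment problem \cite{HS}. Lemma \ref{bern} below is a relative of
Handelman's theorem \cite{Ha}, and the linear forms in its proof are the
informationally complete measurements used in \cite{CFS}. What we add is the
observation that this lemma, applied to a column of the adjugate matrix, leads
from the negative moment straight to a negative permanent.

\section{$\alpha$-permanents and Bernstein polynomials}

Fix $\FF\in\{\RR,\CC\}$ and let $d=\dim_\RR\FF$. Let $H_m$ be the real vector
space of hermitian $m\times m$ matrices over $\FF$, and let $\Delta_j(X)$ be
the leading principal $j\times j$ minor of $X\in H_m$. Each $v\in\FF^m$
defines a real linear form
$$
\ell_v(X)=v^*Xv .
$$
These forms have no common zero other than $X=0$, so they span the dual of
$H_m$. Hence every real polynomial on $H_m$ is a linear combination of
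products $\ell_{v_1}\cdots\ell_{v_n}$ with $n\geq0$. We write
$(s)_n=s(s+1)\cdots(s+n-1)$ and $s_j=s-(j-1)d/2$.

Both formulas of the first lemma are known, see \cite{LR,Sh} for \eqref{mom1}
and \cite{Ba} for the decomposition behind \eqref{mom2}. We include their
proofs.

\begin{lemma}\label{gauss}
Let $k\geq1$ be an integer and $s=dk/2$. Let $Z$ be a random $m\times k$
matrix over $\FF$ whose $dmk$ real coordinates are independent centered
Gaussians of variance $1/2$, and put $W=ZZ^*$ and $X_k=W/\tr W$. If
$v_1,\ldots,v_n\in\FF^m$ have Gram matrix $A=(v_i^*v_j)_{i,j=1}^n$, then
\begin{equation}\label{mom1}
\EE\,(\ell_{v_1}\cdots\ell_{v_n})(X_k)=\frac{\per_s(A)}{(ms)_n}.
\end{equation}
If $k\geq m\geq2$, then
\begin{equation}\label{mom2}
\EE\,(\Delta_{m-1}\Delta_m)(X_k)=\frac{s_m}{(ms)_{2m-1}}\prod_{j=1}^{m-1}s_j(s_j+1).
\end{equation}
\end{lemma}

\begin{proof}
A sum of squares of $2p$ independent centered Gaussians of variance $1/2$ has
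$n$'th moment $(p)_n$. The trace $\tr W$ is such a sum with $p=ms$, and it is
independent of $X_k$ by rotational invariance. Thus
$\EE f(W)=(ms)_n\,\EE f(X_k)$ if $f$ is homogeneous of degree $n$, and it
suffices to compute the two moments for $W$.

Let $T=\sum_i t_iv_iv_i^*$, where the $t_i$ are small real numbers.
Diagonalizing $T$, we get
$$
\EE\exp\Big(\sum_{i=1}^n t_i\ell_{v_i}(W)\Big)=\EE\,e^{\tr TW}
=\det(I-T)^{-s}=\exp\Big(s\sum_{j\geq1}\frac{\tr T^j}{j}\Big).
$$
Modulo $t_1^2,\ldots,t_n^2$, the term $\tr T^j/j$ is the sum of
$\prod_{i\in\gamma}t_ia_{i\gamma(i)}$ over all $j$-cycles $\gamma$ on subsets
of $\{1,\ldots,n\}$. So the coefficient of $t_1\cdots t_n$ is $\per_s(A)$ on
the right, while on the left it is $\EE\,(\ell_{v_1}\cdots\ell_{v_n})(W)$.
This proves \eqref{mom1}.

Now let $k\geq m$. By Gram--Schmidt, $\Delta_j(W)=\rho_1\cdots\rho_j$, where
$\rho_j$ is the squared distance from the $j$'th row of $Z$ to the span of the
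earlier rows. Conditionally on those rows, $\rho_j$ is a sum of squares as
above with $2p=d(k-j+1)=2s_j$. Hence the $\rho_j$ are independent,
$\EE\rho_j=s_j$ and $\EE\rho_j^2=s_j(s_j+1)$. Since
$(\Delta_{m-1}\Delta_m)(W)=\rho_1^2\cdots\rho_{m-1}^2\rho_m$, we obtain
\eqref{mom2}.
\end{proof}

The second lemma allows the vector $v$ in $v^*Xv$ to depend on $X$. For
$\nn\in\NN^r$ we use the notation $|\nn|=n_1+\cdots+n_r$,
$\nn!=n_1!\cdots n_r!$ and $x^\nn=x_1^{n_1}\cdots x_r^{n_r}$.

\begin{lemma}\label{bern}
Let $\Lambda$ be a linear functional on the real polynomials on $H_m$, such
that $\Lambda(f)$ depends only on the restriction of $f$ to the hyperplane
$\tr X=1$. If $\Lambda(\ell_{v_1}\cdots\ell_{v_n})\geq0$ for all $n\geq1$ and
all $v_1,\ldots,v_n\in\FF^m$, then
$$
\Lambda\big(q(X)^*Xq(X)\big)\geq0
$$
for every polynomial map $q:H_m\rightarrow\FF^m$.
\end{lemma}

\begin{proof}
Choose $u_1,\ldots,u_r\in\FF^m$ so that the forms $x_i=\ell_{u_i}$ span the
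dual of $H_m$. After shrinking the $u_i$, the matrix $I-\sum_iu_iu_i^*$ is
positive semidefinite, and so it is a sum of further matrices $uu^*$. Adding
these vectors to the list, we may assume that $x_1+\cdots+x_r=\tr X$. Since the
$x_i$ span, there are fixed $C_1,\ldots,C_r\in H_m$ with $X=\sum_ix_iC_i$.

For $y\in\RR^r$ put $w(y)=q(\sum_iy_iC_i)$, and form the Bernstein polynomial
\begin{equation}\label{fN}
f_N=\sum_{|\nn|=N}\frac{N!}{\nn!}\,x^\nn\,\ell_{w(\nn/N)}.
\end{equation}
It is a positive combination of products of forms $\ell_v$, so
$\Lambda(f_N)\geq0$. We claim that
$\Lambda(f_N)\rightarrow\Lambda(q(X)^*Xq(X))$ as $N\rightarrow\infty$.

Write $\ell_{w(y)}=\sum_\ba y^\ba h_\ba$, a finite sum in which the $h_\ba$
are real linear forms in $X$. Setting $y=x$ gives
$q(X)^*Xq(X)=\sum_\ba x^\ba h_\ba$. Let $[t]_j=t(t-1)\cdots(t-j+1)$ and
$[\nn]_\bb=\prod_i[n_i]_{b_i}$. Differentiating the multinomial expansion of
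$(x_1+\cdots+x_r)^N$ shows that
$$
\sum_{|\nn|=N}\frac{N!}{\nn!}\,[\nn]_\bb\,x^\nn=[N]_{|\bb|}\,x^\bb
\qquad\mbox{when } x_1+\cdots+x_r=1 .
$$
Also $\nn^\ba=\sum_{\bb\leq\ba}c_{\ba\bb}[\nn]_\bb$ for some constants
$c_{\ba\bb}$ with $c_{\ba\ba}=1$, where $\bb\leq\ba$ is meant coordinatewise.
Substituting in \eqref{fN}, on the hyperplane $\tr X=1$, we find
$$
\Lambda(f_N)=\sum_\ba\sum_{\bb\leq\ba}c_{\ba\bb}\,
\frac{[N]_{|\bb|}}{N^{|\ba|}}\,\Lambda(x^\bb h_\ba).
$$
The fraction tends to $1$ if $\bb=\ba$ and to $0$ otherwise, which proves the
claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $\alpha\leq0$ is the easy one, see \cite{Sh,Fr}. Let $A$ be a
positive semidefinite $n\times n$ matrix. For $\alpha=0$ we have
$\deta(A)=a_{11}\cdots a_{nn}\geq0$. For $\alpha=-1/k$, read $k^{c(\sigma)}$
as the number of ways to color the cycles of $\sigma$ with $k$ colors. Then
$$
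k^n\deta(A)=\sum_{\sigma\in\sym_n}\sign(\sigma)k^{c(\sigma)}\prod_{i=1}^na_{i\sigma(i)}
=\sum_{(S_1,\ldots,S_k)}\prod_{j=1}^k\det(A_{S_j})\geq0,
$$
where the last sum is over ordered partitions of $\{1,\ldots,n\}$ into possibly
empty sets, and $A_S$ denotes a principal submatrix. The $n\times n$ matrix of
all ones has $\alpha$-determinant $\prod_{j=1}^{n-1}(1+j\alpha)$. For any other
$\alpha<0$ no factor vanishes, so the product is negative if we stop at the
first negative factor.

Let $\alpha>0$ and $\beta=1/\alpha$. The positive semidefinite matrices are
exactly the Gram matrices, so we must show that $\per_\beta$ is nonnegative on
all Gram matrices over $\FF$ if and only if $2\beta/d$ is an integer. If it is
an integer, apply \eqref{mom1} with $k=2\beta/d$.

Suppose that it is not, and let $m=\lfloor2\beta/d\rfloor+2$. With
$\beta_j=\beta-(j-1)d/2$ we then have
\begin{equation}\label{signs}
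\beta_1>\cdots>\beta_{m-1}>0>\beta_m .
\end{equation}
Let $f$ be a real polynomial on $H_m$. It is a linear combination of products
of forms $\ell_v$, so by \eqref{mom1} there is a rational function $R_f$,
without poles in $(0,\infty)$, such that
$$
R_f(dk/2)=\EE f(X_k)\qquad\mbox{for } k=1,2,\ldots.
$$
A rational function is determined by its values at infinitely many points.
Therefore $R_f$ is unique, it is linear in $f$, and it depends only on the
restriction of $f$ to the hyperplane $\tr X=1$. For the same reason, $R_f(s)$
is given for all $s>0$ by the right side of \eqref{mom1} or \eqref{mom2} when
$f$ is the polynomial on the left side. Put $\Lambda(f)=R_f(\beta)$.

Let $q(X)$ be the last column of the adjugate of $X$. Then
$Xq(X)=\Delta_m(X)e_m$, and the last entry of $q(X)$ is $\Delta_{m-1}(X)$.
Hence $q(X)^*Xq(X)=\Delta_{m-1}(X)\Delta_m(X)$, and by \eqref{mom2} and
\eqref{signs},
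$$
\Lambda\big(q(X)^*Xq(X)\big)
=\frac{\beta_m}{(m\beta)_{2m-1}}\prod_{j=1}^{m-1}\beta_j(\beta_j+1)<0 .
$$
By Lemma \ref{bern} there are $v_1,\ldots,v_n\in\FF^m$ with
$\Lambda(\ell_{v_1}\cdots\ell_{v_n})<0$. By \eqref{mom1} their Gram matrix $A$
has $\per_\beta(A)<0$, that is, $\deta(A)<0$.
\end{proof}

\begin{remark}
The proof also says where to find the matrix. For every sufficiently large $N$
we have $\Lambda(f_N)<0$, so some term of \eqref{fN} has a negative value.
Thus, for some $\nn$ with $|\nn|=N$, one may take the Gram matrix of $n_i$
copies of each $u_i$ together with the single vector $w(\nn/N)$.
\end{remark}

\end{document}
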